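\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\operatorname{e}}
\newcommand{\dd}{\,{\mathrm d}}
\newcommand{\dual}{^{\ast}}
\newcommand{\lo}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pt}{\partial}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\title[A short proof for the fluctuations of hypoelliptic bridges]
{A short pathwise proof of the small-time fluctuation theorem for
  hypoelliptic diffusion bridges with linear drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
  We give a short and self-contained proof of Habermann's theorem on
  the small-time fluctuations for the bridge of a hypoelliptic
  diffusion with linear drift and constant diffusivity. The rescaled
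  fluctuations are built from a single kernel which stays smooth when
  the small parameter $\eps$ reaches zero, and the limit process is
  obtained by setting $\eps=0$. We need neither a normal form for the
  drift nor a limit theorem for Gaussian processes, and we obtain
  pathwise convergence at rate $\eps$ in addition to weak convergence.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

When noise reaches some directions of the state space only through the
drift, a diffusion bridge of short duration fluctuates on several
scales at once. Under the strong H\"ormander condition, small-time
bridge fluctuations were determined by Bailleul, Mesnager and
Norris~\cite{BMN} for endpoints outside the cut locus, and by
Habermann~\cite{loops} for loops. Habermann~\cite{model} then treated a
Gaussian class of diffusions for which only a weak H\"ormander
condition is assumed, and whose generators had been studied by
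Lanconelli and Polidoro~\cite{LP} and by Barilari and Paoli~\cite{BP}.
Our purpose is to give a simpler proof of the main theorem
of~\cite{model}. We keep the notation of that paper.

Take a $d\times d$ matrix $A$ and a $d\times m$ matrix $B$. Let $E_k$ be
the span of the columns of $B,AB,\dots,A^{k-1}B$, with $E_0=\{0\}$. We
assume the Kalman rank condition, namely that $E_n=\R^d$ for some $n$,
and we take $n$ minimal. Consider the operator
\begin{equation*}
  \lo=\sum_{j=1}^d(Ax)_j\frac{\pt}{\pt x_j}+
  \frac{1}{2}\sum_{j,k=1}^d(BB\dual)_{jk}\frac{\pt^2}{\pt x_j\pt x_k}\;.
\end{equation*}
Given $\eps>0$ and a standard Brownian motion $(W_t)_{t\in[0,1]}$ in
$\R^m$, the diffusion with generator $\eps\lo$ and initial position
$x\in\R^d$ is
\begin{equation}\label{diffusion}
  x_t^\eps=\e^{\eps tA}x+\sqrt{\eps}\int_0^t\e^{\eps(t-s)A}B\dd W_s\;.
\end{equation}
For $t\in[0,1]$ and $y\in\R^d$, put
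\begin{align}
  \Gamma_t^\eps&=\int_0^t\e^{-\eps sA}BB\dual\e^{-\eps sA\dual}\dd s\;,
  \label{Gamma}\\
  \phi_t^\eps(y)&=\e^{\eps tA}x+\e^{\eps tA}\Gamma_t^\eps
  \left(\Gamma_1^\eps\right)^{-1}\left(\e^{-\eps A}y-x\right)\;.
  \label{phi}
\end{align}
The inverse exists: if $v\dual\Gamma_1^\eps v=0$, then
$v\dual\e^{-\eps sA}B=0$ for all $s\in[0,1]$, so $v\dual A^jB=0$ for all
$j\geq 0$, and $v=0$. In particular, $x_1^\eps$ has a positive density.
We write $(z_t^\eps(y))_{t\in[0,1]}$ for the bridge from $x$ to $y$. Its
law is the conditional law of $(x_t^\eps)_{t\in[0,1]}$ given
$x_1^\eps=y$, taken as usual in the unique version which is weakly
continuous in $y$.

Let $\Omega^{0,0}$ be the space of continuous paths $[0,1]\to\R^d$
vanishing at both ends, equipped with the supremum norm
$\|\cdot\|_\infty$. The first result, which is
\cite[Theorem~1.1]{model}, says that the bridge concentrates around the
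path~(\ref{phi}).

\begin{thm}\label{LLN}
  Let $x,y\in\R^d$. As $\eps\to 0$, the law of
  $(z_t^\eps(y)-\phi_t^\eps(y))_{t\in[0,1]}$ on $\Omega^{0,0}$ tends
  weakly to the unit mass at the zero path.
\end{thm}

The fluctuations around this path are described in adapted coordinates.
Put $d_k=\dim E_k$, and work from now on in an orthonormal basis of
$\R^d$ whose first $d_k$ vectors span $E_k$, for every $k\leq n$. If $X$
is a vector or a matrix with $d$ rows, we write $[X]_k$ for the block
formed by its rows $d_{k-1}+1,\dots,d_k$. For $1\leq k\leq n$ and
$r\in\R$, define $u_k$ and the $d\times m$ matrix $\hat U(r)$ by
\begin{equation*}
  u_k=\frac{[A^{k-1}B]_k}{(k-1)!}
  \quad\mbox{and}\quad
  [\hat U(r)]_k=r^{k-1}u_k\;.
\end{equation*}
By~(\ref{series}) below, $u_k$ is the leading Taylor coefficient of
$[\e^{rA}B]_k$, which is how it is introduced in~\cite{model}. Let
$D_\eps$ and $J_t$ be the diagonal matrices which multiply the
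$k^{\rm th}$ block by $\eps^{k-1}$ and by $t^{k-1/2}$, respectively, and
let $V$ be the $d\times d$ matrix with blocks
\begin{equation}\label{Vdefn}
  V_{kl}=(-1)^{l+1}\frac{(k-1)!\,(l-1)!}{(k+l-1)!}\,u_ku_l\dual\;,
  \qquad 1\leq k,l\leq n\;.
\end{equation}
The main theorem concerns the rescaled fluctuations
\begin{equation*}
  F_t^\eps=\eps^{-1/2}D_\eps^{-1}
  \left(z_t^\eps(y)-\phi_t^\eps(y)\right)\;.
\end{equation*}
It is \cite[Theorem~1.2]{model}, supplemented by the
estimate~(\ref{rate}).

\begin{thm}\label{CLT}
  The matrix $V$ is invertible and, for any $x,y\in\R^d$, the processes
  $(F_t^\eps)_{t\in[0,1]}$ converge weakly on $\Omega^{0,0}$, as
  $\eps\to 0$, to the process
  \begin{equation*}
    F_t=\int_0^t\hat U(t-s)\dd W_s
    -J_tVJ_tV^{-1}\int_0^1\hat U(1-s)\dd W_s\;.
  \end{equation*}
  In fact, the bridges can be constructed from $W$ in such a way that
  $F^\eps$ does not depend on $x$ or $y$ and, for a deterministic
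  constant $C$, almost surely
  \begin{equation}\label{rate}
    \|F^\eps-F\|_\infty\leq C\eps\|W\|_\infty
    \quad\mbox{for all }\eps\in(0,1]\;.
  \end{equation}
\end{thm}

Our proof expresses $F^\eps$ through the kernel
$D_\eps^{-1}\e^{\eps rA}B$, which is a power series in $\eps$ and $r$,
and then sets $\eps=0$. This replaces the successive expansions of
$\e^{\eps tA}\Gamma_t^\eps$, of its inverse at $t=1$ and of their product
in~\cite{model}. We also dispense with the two most substantial
ingredients of the original proof. First, the invertibility of $V$ is
obtained in \cite[Lemma~3.3]{model} by taking a block normal form for
$A$ from~\cite{LP}, extracting a nilpotent matrix $\hat A$ from it,
proving that $\hat U(r)=\e^{r\hat A}B$, and verifying the rank condition
for $\hat A$ and $B$. We use instead that similar matrices have the same
determinant. Secondly, weak convergence is deduced in~\cite{model} from
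the convergence of covariances by an appeal to Lamperti~\cite{lamperti}.
Here one integration by parts gives~(\ref{rate}), and no question of
tightness arises.

Two of the ideas we use are taken from earlier work. We construct the
bridge by Gaussian regression, as in \cite[Lemma~2.2]{model}. This is
classical; see Sottinen and Yazigi~\cite{SY} for a general account. We
also use the vanishing of the low order Taylor coefficients of
$[\e^{rA}B]_k$, as in \cite[Lemma~3.1]{model}. The resulting hierarchy
of scales is familiar in control theory, cf.~Seidman~\cite{seidman}.
Closest to our treatment of it is Tr\'elat and
Zuazua~\cite[Section~2.1]{TZ}, who, for $m=1$, extend the same kernel
analytically to $\eps=0$ and recognise the limit of the rescaled
controllability Gramian as a Gram matrix of monomials. Their subject is
the spectrum of the Gramian rather than the bridge. No result from any
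of these papers is assumed below.

We represent the bridge in Section~\ref{sec:bridge} and prove both
theorems in Section~\ref{sec:smalltime}. The examples in
Section~\ref{sec:examples}, which are not needed for the proofs, include
one where the order $\eps$ in~(\ref{rate}) is attained.

\section{Diffusion bridge in rescaled coordinates}
\label{sec:bridge}

We rescale first and condition afterwards. For $\eps>0$, set
$K^\eps(r)=D_\eps^{-1}\e^{\eps rA}B$ and
\begin{equation}\label{xiG}
  \xi_t^\eps=\int_0^tK^\eps(t-s)\dd W_s\;,\qquad
  G_t^\eps=\int_0^tK^\eps(t-s)K^\eps(-s)\dual\dd s\;.
\end{equation}
In this notation, (\ref{diffusion}) and~(\ref{Gamma}) read
\begin{equation}\label{dictionary}
  x_t^\eps=\e^{\eps tA}x+\sqrt{\eps}D_\eps\xi_t^\eps
  \quad\mbox{and}\quad
  \e^{\eps tA}\Gamma_t^\eps=D_\eps G_t^\eps D_\eps\;.
\end{equation}
Thus $G_1^\eps$ is invertible, and we put
$M_t^\eps=G_t^\eps(G_1^\eps)^{-1}$.

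\begin{lemma}\label{bridge}
  For all $\eps>0$ and $x,y\in\R^d$, the bridge can be realised so that
  \begin{equation}\label{fluct}
    F_t^\eps=\xi_t^\eps-M_t^\eps\xi_1^\eps\;.
  \end{equation}
\end{lemma}
\begin{proof}
  Write $Z_t$ for the right-hand side of~(\ref{fluct}) and let
  $\eta=\int_0^1K^\eps(-s)\dd W_s$. The It\^o isometry gives
  $\E[\xi_t^\eps\eta\dual]=G_t^\eps$, so
  $\E[Z_t\eta\dual]=G_t^\eps-M_t^\eps G_1^\eps=0$ for all $t$. As $Z$ and
  $\eta$ are centred and jointly Gaussian, $Z$ is independent of $\eta$,
  and hence of $x_1^\eps=\e^{\eps A}(x+\sqrt{\eps}D_\eps\eta)$.
  By~(\ref{phi}) and~(\ref{dictionary}),
  \begin{equation*}
    \phi_t^\eps(x_1^\eps)
    =\e^{\eps tA}x+D_\eps M_t^\eps D_\eps^{-1}
    \left(x_1^\eps-\e^{\eps A}x\right)
    =\e^{\eps tA}x+\sqrt{\eps}D_\eps M_t^\eps\xi_1^\eps
    =x_t^\eps-\sqrt{\eps}D_\eps Z_t\;.
  \end{equation*}
  Given $x_1^\eps=y$, the diffusion therefore has the law of
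  $\phi^\eps(y)+\sqrt{\eps}D_\eps Z$. This law is weakly continuous in
  $y$, so we may take $z^\eps(y)=\phi^\eps(y)+\sqrt{\eps}D_\eps Z$.
\end{proof}

\section{Small-time analysis for the rescaled bridge}
\label{sec:smalltime}

We show that the right-hand side of~(\ref{fluct}) extends smoothly to
$\eps=0$. The map $v\mapsto[v]_k$ vanishes on $E_{k-1}$ and sends
$E_k=E_{k-1}+A^{k-1}B\,\R^m$ onto $\R^{d_k-d_{k-1}}$. Consequently,
\begin{equation}\label{flag}
  [A^jB]_k=0\mbox{ for }j<k-1\;,\quad
  \mbox{and the rows of }u_k\mbox{ are linearly independent.}
\end{equation}
By the first of these facts, the exponential series gives
\begin{equation}\label{series}
  [K^\eps(r)]_k=\sum_{j=k-1}^\infty\eps^{j-k+1}\frac{r^j}{j!}[A^jB]_k\;.
\end{equation}
This power series converges for all $(\eps,r)\in\R^2$. It extends
$K^\eps(r)$ to a smooth function on $\R^2$, with $K^0=\hat U$ and
$K^\eps(0)=B$. Hence~(\ref{xiG}) also makes sense at $\eps=0$, and
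$G_t^\eps$ is smooth in $(\eps,t)$. By Euler's beta integral, the
$(k,l)^{\rm th}$ block of $G_t^0$ is
\begin{equation*}
  u_ku_l\dual\int_0^t(t-s)^{k-1}(-s)^{l-1}\dd s=t^{k+l-1}V_{kl}\;,
\end{equation*}
which means that $G_t^0=J_tVJ_t$ and, in particular, that $G_1^0=V$.

\begin{lemma}\label{invertV}
  We have $\det V>0$.
\end{lemma}
\begin{proof}
  For $\eps>0$, we have
  $K^\eps(1-s)=D_\eps^{-1}\e^{\eps A}D_\eps K^\eps(-s)$, and so
  \begin{equation*}
    \det G_1^\eps=\det\left(\e^{\eps A}\right)
    \det\left(\int_0^1K^\eps(-s)K^\eps(-s)\dual\dd s\right)\;.
  \end{equation*}
  Letting $\eps\to 0$ yields
  \begin{equation}\label{detV}
    \det V=\det\left(\int_0^1\hat U(-s)\hat U(-s)\dual\dd s\right)\;.
  \end{equation}
  The matrix on the right is positive definite. Indeed, if the
  polynomial $v\dual\hat U(r)=\sum_{k=1}^nr^{k-1}[v]_k\dual u_k$ vanishes
  on $[-1,0]$, then $[v]_k\dual u_k=0$ for every $k$, and $v=0$
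  by~(\ref{flag}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{CLT}]
  By Lemma~\ref{invertV}, the matrix $G_1^\eps$ is invertible at $\eps=0$
  as well as for $\eps>0$. Thus $M_t^\eps$ is smooth in
  $(\eps,t)\in[0,1]^2$, with $M_t^0=J_tVJ_tV^{-1}$, and
  $F_t=\xi_t^0-M_t^0\xi_1^0$. Subtracting this from~(\ref{fluct}) gives
  \begin{equation}\label{difference}
    F_t^\eps-F_t=\left(\xi_t^\eps-\xi_t^0\right)
    -M_t^\eps\left(\xi_1^\eps-\xi_1^0\right)
    -\left(M_t^\eps-M_t^0\right)\xi_1^0\;.
  \end{equation}
  Integrating by parts, we find
  \begin{equation}\label{parts}
    \xi_t^\eps=BW_t+\int_0^t(\pt_rK^\eps)(t-s)W_s\dd s\;,
  \end{equation}
  and we use this version of $\xi_t^\eps$ for all $\eps$ and $t$
  simultaneously. Let $L$ be a common bound on $[0,1]^2$ for the operator
  norms of $B$, $\pt_rK$, $\pt_\eps\pt_rK$, $M$ and $\pt_\eps M$. For
  $\eps\in(0,1]$, formula~(\ref{parts}) and the mean value inequality
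  show that
  \begin{equation*}
    \|\xi^0\|_\infty\leq 2L\|W\|_\infty\;,\qquad
    \|\xi^\eps-\xi^0\|_\infty\leq L\eps\|W\|_\infty\;,\qquad
    \|M^\eps-M^0\|_\infty\leq L\eps\;.
  \end{equation*}
  Inserted into~(\ref{difference}), these bounds give~(\ref{rate}) with
  $C=L+3L^2$. Since $M_0^\eps=0$ and $M_1^\eps$ is the identity for all
  $\eps\in[0,1]$, the paths of $F^\eps$ and $F$ lie in $\Omega^{0,0}$.
  Hence $F^\eps\to F$ in $\Omega^{0,0}$ almost surely, and therefore
  weakly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{LLN}]
  We have $z^\eps(y)-\phi^\eps(y)=\sqrt{\eps}D_\eps F^\eps$, where
  $\sqrt{\eps}D_\eps\to 0$ and $F^\eps\to F$ almost surely in
  $\Omega^{0,0}$. The product tends to zero almost surely, and so also
  weakly.
\end{proof}

\begin{remark}
  The identity~(\ref{detV}) cannot be read off from~(\ref{Vdefn}) alone.
  For the non-zero row vectors $u_1=(1,0)$ and $u_2=(\sqrt{2},1)$,
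  formula~(\ref{Vdefn}) produces a singular matrix. One therefore has to
  use that the $u_k$ come from a matrix exponential. In~\cite{model} this
  information is carried by $\hat A$, whereas for us it enters through
  the group property in the first line of the proof of
  Lemma~\ref{invertV}. Taking determinants means that we never need to
  know whether $D_\eps^{-1}\e^{\eps A}D_\eps$ converges.
\end{remark}

\section{Two illustrating examples}
\label{sec:examples}

In the first example the left-hand side of~(\ref{rate}) vanishes, and in
the second it is of exact order $\eps$.

\subsection{Brownian motion with its time integral}
The Kolmogorov diffusion is obtained for
\begin{equation*}
  A=\begin{pmatrix}0&0\\1&0\end{pmatrix}
  \quad\mbox{and}\quad
  B=\begin{pmatrix}1\\0\end{pmatrix}\;,
  \quad\mbox{so that}\quad
  K^\eps(r)=\begin{pmatrix}1\\r\end{pmatrix}\;.
\end{equation*}
The kernel is free of $\eps$, and thus $F^\eps=F$ for all $\eps>0$.
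Choosing $\eps=1$ and $x=y=0$ identifies $F$ as the Kolmogorov bridge
from $0$ to $0$ in unit time, in agreement with
\cite[Section~4.1]{model}. The two matrices in~(\ref{detV}) are
\begin{equation*}
  V=\begin{pmatrix}
    1&-\frac12\\[0.3em] \frac12&-\frac16
  \end{pmatrix}
  \quad\mbox{and}\quad
  \int_0^1\hat U(-s)\hat U(-s)\dual\dd s=
  \begin{pmatrix}
    1&-\frac12\\[0.3em] -\frac12&\frac13
  \end{pmatrix}\;.
\end{equation*}
Only the second is positive definite, but both have determinant $1/12$.

\subsection{Ornstein-Uhlenbeck process on the line}
Let $d=m=1$, $A=a\neq 0$ and $B=1$. Then $K^\eps(r)=\e^{\eps ar}$, the
limit $F_t=W_t-tW_1$ is a Brownian bridge, and
\begin{equation*}
  M_t^\eps=\frac{\sinh(\eps at)}{\sinh(\eps a)}=t+O\left(\eps^2\right)\;.
\end{equation*}
From~(\ref{difference}) and~(\ref{parts}) we obtain, uniformly in
$t\in[0,1]$,
\begin{equation*}
  \lim_{\eps\to 0}\frac{F_t^\eps-F_t}{\eps}
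  =a\left(\int_0^tW_s\dd s-t\int_0^1W_s\dd s\right)\;.
\end{equation*}
The right-hand side vanishes identically only if $W$ is constant, which
has probability zero. For the realisation~(\ref{fluct}), the power of
$\eps$ in~(\ref{rate}) is therefore the best possible in general.

\end{document}
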